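\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gb}{{\mathfrak b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Lefschetz properties for complete intersections]
{Lefschetz properties for \\ complete intersections \\
without genericity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artinian complete intersection of socle degree $c$, defined in
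characteristic zero by forms of equal degree, and let $z$ be a general linear
form. We prove that $\times z^{c-2}:A_1\to A_{c-1}$ is bijective and that
$\times z^k:A_i\to A_{i+k}$ is injective for $2i+k\leq c/5+1$. For complete
intersections defined by arbitrary products of linear forms, we obtain ranges of
injectivity with no condition on the degrees. We also prove the weak Lefschetz
property for every Artinian complete intersection of six quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bigoplus_{i=0}^cA_i$ be a standard graded Artinian complete intersection
in $n$ variables over a field of characteristic zero, with $A_c\neq(0)$.
By Gorenstein duality, $A$ has the {\em strong Lefschetz property} (SLP) exactly
when, for a general linear form $z$,
\begin{equation}\label{slp}
\times z^k:A_i\rightarrow A_{i+k}\quad\text{is injective whenever } 2i+k\leq c.
\end{equation}
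The case $k=1$ of this condition is the {\em weak Lefschetz property} (WLP).
Conjecturally \eqref{slp} always holds. It holds for monomial complete
intersections (\cite{S}, \cite{W}) and for $n\leq2$, and the WLP holds for $n=3$
(\cite{HMNW}).

Write $\F$ for the class of those $A$ whose defining forms are products of
linear forms. Extending \cite{KMMW}, Harima, Wachi and Watanabe \cite{HWW}
proved the SLP for the members of $\F$ whose linear factors are generic, and for
certain members of a nearly triangular shape. For arbitrary complete
intersections in many variables, only small parts of \eqref{slp} have been
known. The case $i=1$, which says that $\times z^{c-2}:A_1\to A_{c-1}$ is
bijective, was known for $n\leq4$ by the theorem of Gordan and Noether
\cite{GN}, for five quadrics \cite{BFP}, for six quadrics \cite{BF}, and when
the dual generator defines a smooth hypersurface (\cite{DIN}, cf.\ \cite{Wa}).
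For forms of equal degree $d$, the best range in which
$\times z:A_{t-1}\to A_t$ was known to be injective for all large $n$ is
$t\leq(3d-1)/2$. This is due to Boij, Migliore, Mir\'o-Roig and Nagel
\cite{BMMN}, who improved on \cite{AR} and \cite{BM}. This range does not grow
with $n$.

In this paper we assume no genericity, and for forms of equal degree we do not
even assume that the forms factor. Section 2 collects what we need about the
generic linear form and dual generators.
Theorem~\ref{th1} in Section 3 settles the case $i=1$ of \eqref{slp} for all
complete intersections of forms of equal degree. Its proof compares two
estimates of a log canonical threshold.
Theorem~\ref{th2} in Section 4 proves the injectivity in \eqref{slp} for the
same algebras in the range $2i+k\leq c/5+1$. In particular
$\times z:A_{t-1}\to A_t$ is injective for $t\leq n(d-1)/10+1$, a bound which
exceeds that of \cite{BMMN} as soon as $n>15$. The theorem also has a version
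for all members of $\F$.
Theorem~\ref{th3} in Section 5 treats high powers of $z$ on the members of $\F$.
It also shows that $\times z:A_2\to A_3$ is injective for all complete
intersections of $n\geq6$ quadrics. This gives the WLP for six quadrics, and it
answers a question of Beauville for cubic hypersurfaces, the case left open in
\cite{BMMN}.

We do not obtain the whole of \eqref{slp}. The conjecture remains open, even for
the class $\F$.

In what follows, $K$ is a field of characteristic zero, $R=K[x_1,\ldots,x_n]$ is
standard graded, and $I=(f_1,\ldots,f_n)$ is generated by a regular sequence of
forms of degrees $D=d_1\geq d_2\geq\cdots\geq d_n\geq2$. We put $A=R/I$,
$c=\sum_\nu(d_\nu-1)$ and $h_i=\dim_KA_i$. Exponents $k$ are positive integers.

\section{The generic linear form and dual generators}

We fix some notation and record two elementary lemmas.

\begin{definition}
Let $\tK=K(a_1,\ldots,a_n)$ be a rational function field, and put
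$\tA=A\otimes_K\tK$. We call $\ell=a_1x_1+\cdots+a_nx_n\in\tA_1$ the
{\em generic linear form}. We let $\partial_\nu=\partial/\partial a_\nu$ act on
$\tA$ through the factor $\tK$. The $\partial_\nu$ are commuting $A$-linear
derivations which preserve degrees, and $\partial_\nu(\ell)=x_\nu$.
\end{definition}

\begin{remark}
The minors of $\times\ell^k:\tA_i\to\tA_{i+k}$ are polynomials in
$a_1,\ldots,a_n$. Hence the rank of this map equals the rank of
$\times z^k:A_i\to A_{i+k}$ for a general $z\in A_1$.
\end{remark}

Differentiating a relation with respect to the coefficients of $\ell$ is a well
known device (cf.\ \cite{AR}, \cite{BFP}). Here is a first consequence.

\begin{lemma}\label{small ideal}
Suppose that $\times\ell^k:\tA_i\to\tA_{i+k}$ is not injective. Then $\tA$ has a
graded Gorenstein quotient $B$ of socle degree $c-j$, for some $j$ with
$i\leq j\leq i+k-1$, such that $\dim_{\tK}B\leq h_i$.
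\end{lemma}

\begin{proof}
For $t\geq0$ put $E_t=\ell^t\tA_i\cap(0:\ell)$. Since
$\dim E_t=\dim\ell^t\tA_i-\dim\ell^{t+1}\tA_i$, the space $E=\bigoplus_tE_t$ has
dimension $h_i$. If $v\in\tA_i$ and $\ell^{t+1}v=0$, then applying
$\partial_\nu$ gives
\[
(t+1)x_\nu\ell^tv=-\ell^{t+1}\partial_\nu v.
\]
Hence $x_\nu E_t\subset E_{t+1}$, and $E$ is an ideal. By assumption there is a
non-zero $g\in E_t$ for some $t\leq k-1$. The algebra $B=\tA/(0:g)$ is
Gorenstein of socle degree $c-i-t$, and $\dim B=\dim g\tA\leq\dim E$.
\end{proof}

\begin{definition}
Let $R$ act on $K[X_1,\ldots,X_n]$ by
$x_\nu\circ G=\partial G/\partial X_\nu$, and let $I^\perp$ be the space of
polynomials annihilated by $I$. By Macaulay duality, every graded Gorenstein
quotient $B$ of $A$ of socle degree $m$ is $R/\Ann(G)$ for a form $G\in I^\perp$
of degree $m$, called a {\em dual generator} of $B$. We write $\Hess G$ for the
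Hessian matrix of $G$, and $r(G)$ for its rank at a general point.
\end{definition}

\begin{lemma}[cf.\ \cite{MW} Theorem 3.1]\label{hessian}
Let $B=R/\Ann(G)$ for a non-zero form $G$ of degree $m\geq2$. For a general
linear form $z$, the map $\times z^{m-2}:B_1\to B_{m-1}$ has rank $r(G)$.
\end{lemma}

\begin{proof}
For $z=\sum p_\nu x_\nu$, the matrix with entries $z^{m-2}x_\mu x_\nu\circ G$ is
$(m-2)!\,\Hess G(p)$. The pairing $B_{m-1}\times B_1\to B_m$ is perfect, so the
map and the matrix have the same rank.
\end{proof}

\section{First theorem}

\begin{theorem}\label{th1}
Let $c\geq2$ and let $z$ be a general linear form. Then
\[
\times z^{c-2}:A_1\rightarrow A_{c-1}
\]
has rank at least $c/(D-1)$. It is bijective if $d_1=\cdots=d_n$, and more
generally if $\sum_\nu(D-d_\nu)<D-1$.
\end{theorem}

We prove the following statement about all Gorenstein quotients of $A$. It will
be used again in Section 5.

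\begin{proposition}\label{rank}
Every non-zero form $G\in I^\perp$ of degree $m\geq2$ satisfies
$r(G)\geq m/(D-1)$.
\end{proposition}

For a non-zero polynomial $G$ on $\C^n$ and a point $p$, the {\em log canonical
threshold} $\lct_p(G)\in(0,\infty]$ is the supremum of all $s>0$ such that
$|G|^{-2s}$ is integrable near $p$. It does not change when we add variables on
which $G$ does not depend. By the semicontinuity theorem (\cite{DK} Theorem
0.2), $\lct_0$ is lower semicontinuous under locally uniform convergence of
holomorphic functions. Let $G_p$ be the non-zero homogeneous component of least
degree of $G(p+X)$. Since $t^{-\deg G_p}G(p+tX)$ tends to $G_p$ as $t\to0$, we
have
\begin{equation}\label{cone}
\lct_p(G)\geq\lct_0(G_p).
\end{equation}

\begin{lemma}\label{lower}
Let $K=\C$, let $G\in I^\perp$ be a non-zero form, and let $0<s<1/(D-1)$. Then
$|G|^{-2s}$ is locally integrable on $\C^n$.
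\end{lemma}

\begin{proof}
We use induction on the least number $r$ such that $G$ is a polynomial in $r$
linear forms. The case $r=0$ is trivial. Let $r\geq1$ and put $m=\deg G$. After
a change of coordinates, $G\in\C[X_1,\ldots,X_r]$, and we regard $G$ as a
function on $\C^r$.

The image $\overline I$ of $I$ in $\overline R=R/(x_{r+1},\ldots,x_n)$
annihilates $G$, so $(\overline R/\overline I)_m\neq(0)$. The ideal
$\overline I$ is Artinian and is generated in degrees at most $D$. Hence it
contains a regular sequence of $r$ forms of degree $D$. It follows that
$m\leq r(D-1)$, and so $ms<r$.

Let $0\neq p\in\C^r$. The space $I^\perp$ is graded and is stable under
translations, so $G_p\in I^\perp$. For $F(X)=G(p+X)$, Euler's identity reads
\[
\sum_\nu p_\nu\frac{\partial F}{\partial X_\nu}
+\sum_\nu X_\nu\frac{\partial F}{\partial X_\nu}=mF.
\]
Its component of degree $\deg G_p-1$ gives
$\sum p_\nu\,\partial G_p/\partial X_\nu=0$. Thus $G_p$ is a polynomial in $r-1$
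linear forms. By the induction hypothesis and \eqref{cone}, we get
$\lct_p(G)\geq1/(D-1)$.

Therefore $|G|^{-2s}$ has a finite integral over the shell
$1/2\leq|X|\leq1$ in $\C^r$. By homogeneity, its integral over
$2^{-j-1}\leq|X|\leq2^{-j}$ is $2^{-2j(r-ms)}$ times that number. The sum over
$j\geq0$ converges, so $|G|^{-2s}$ is integrable near the origin as well.
\end{proof}

The opposite estimate rests on the classical fact that the general fibers of a
gradient map are unions of affine spaces.

\begin{lemma}\label{upper}
Let $G$ be a non-zero form of degree $m\geq2$ on $\C^n$, and let $s>0$. If
$|G|^{-2s}$ is locally integrable on $\C^n$, then $ms\leq r(G)$.
\end{lemma}

\begin{proof}
Put $r=r(G)$. Apply the constant rank theorem to $\nabla G$ near a point where
$\Hess G$ has rank $r$. We get polydiscs $\Delta\subset\C^r$ and
$\Delta'\subset\C^{n-r}$ centered at $0$, an open embedding
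$\sigma:\Delta\times\Delta'\to\C^n$, and an injective immersion
$\gamma:\Delta\to\C^n$, such that $\nabla G(\sigma(t,t'))=\gamma(t)$.

The image of $\Hess G(\sigma(t,t'))$ is the image of $d\gamma(t)$. As the
Hessian matrix is symmetric, its kernel is the orthogonal space $\Lambda_t$ of
this image for the standard bilinear form, and so depends only on $t$. This
kernel is also the tangent space of the fiber $\sigma(t,\Delta')$. Hence the
fiber is an open subset of the affine space $\sigma(t,0)+\Lambda_t$, and the
polynomial map $\nabla G$ equals $\gamma(t)$ on all of this affine space. By
Euler's identity $\gamma(t)$ lies in the image of the Hessian matrix, so it is
orthogonal to $\Lambda_t$. Thus $G$ is constant on $\sigma(t,0)+\Lambda_t$.

The vectors $v_j(t)=(\partial\sigma/\partial t'_j)(t,0)$ form a basis of
$\Lambda_t$. Shrinking $\Delta$, we may assume that $\sigma(t,0)$ and the
$v_j(t)$ are bounded. Define
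\[
\varphi:\Delta\times\C^{n-r}\rightarrow\C^n,\qquad
\varphi(t,\lambda)=\sigma(t,0)+\sum_j\lambda_jv_j(t).
\]
This map is injective, because $\nabla G(\varphi(t,\lambda))=\gamma(t)$
determines $t$. Its Jacobian determinant $J(t,\lambda)$ is holomorphic, and
$J(t,0)\neq0$.

For $T\geq1$ put
$\Omega_T=T^{-1}\varphi(\Delta\times\{|\lambda|\leq T\})$. These sets lie in a
fixed ball $\Omega$. Since $|J|^2$ is subharmonic in $\lambda$, the mean value
inequality gives
\[
\operatorname{vol}(\Omega_T)=T^{-2n}\int_\Delta\int_{|\lambda|\leq T}|J|^2
\geq C_1T^{-2r}.
\]
Moreover $|G|\leq C_2T^{-m}$ on $\Omega_T$. Here $C_1$ and $C_2$ are positive
and independent of $T$. Hence
\[
\int_\Omega|G|^{-2s}\geq C_1C_2^{-2s}\,T^{2(ms-r)}
\]
for all $T\geq1$. The left side is finite, so $ms\leq r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank}]
The field generated by the coefficients of $G,f_1,\ldots,f_n$ embeds in $\C$,
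and neither the hypotheses nor $r(G)$ are affected by field extensions. So we
may assume that $K=\C$. By Lemmas~\ref{lower} and \ref{upper}, we have
$ms\leq r(G)$ for all $0<s<1/(D-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Proposition~\ref{rank} and Lemma~\ref{hessian} to a dual generator of $A$.
This gives the bound on the rank. If $\sum(D-d_\nu)<D-1$, then
$c>(n-1)(D-1)$, and so the rank is $n=h_1=h_{c-1}$.
\end{proof}

\section{Second theorem}

\begin{theorem}\label{th2}
Let $z$ be a general linear form. The map $\times z^k:A_i\to A_{i+k}$ is
injective in each of the following cases.
\begin{itemize}
\item[(1)]
$d_1=\cdots=d_n$ and $2i+k\leq c/5+1$.
\item[(2)]
Each $f_\nu$ is a product of linear forms, and $2i+k\leq m(d_m-1)/5+1$ for some
$m$ with $1\leq m\leq n$.
\end{itemize}
\end{theorem}

\begin{remark}
In both cases $\times z^k:A_{c-i-k}\to A_{c-i}$ is surjective, by duality.
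Concerning (2), note that
$\max_mm(d_m-1)\geq c/(1+\frac12+\cdots+\frac1n)$.
\end{remark}

The idea of the proof is as follows. An element of the kernel generates a
bigraded module under the $x_\nu$ and the $\partial_\nu$. This module grows
quickly in the $x$-direction, as all ideals of $\tA$ do, and multiplication by
$\ell$ transfers this growth to the $\partial$-direction. If $2i+k$ is small,
the module is then too large to fit into $\tA$.

For a real number $0<u<1$ we put
\begin{gather*}
H(u)=\sum_ph_pu^p,\qquad \mu(u)=\frac{uH'(u)}{H(u)},\\
b(u)=-u\log u-(1-u)\log(1-u),\qquad \eta(u)=\frac{b(u)}u.
\end{gather*}
The function $b$ is concave and $b(0)=0$, so $\eta$ is decreasing. Also
$\eta(u)\geq-\log u>0$.

Our first lemma compares the ideals of $A$ with monomial ideals. The matrix
roots in its proof come from the construction of Ulrich modules in \cite{BH} and
\cite{HUB}. Commuting linear forms with coefficients in a division algebra are
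used in \cite{O} for a much finer comparison, which we do not need here.

\begin{lemma}\label{mean}
For every graded ideal $\Gb$ of $A$, we have
\[
\sum_p(p-\mu(u))\,u^p\dim\Gb_p\geq0.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. For each form $f$ of degree $d$
there is a square matrix $T$ of linear forms with $T^d=f\cdot\mathrm{Id}$.
Indeed, if $f$ is a product of $d$ linear forms, we put them in place of the
non-zero entries of the permutation matrix of a $d$-cycle. Suppose that $T$ and
$T'$ are such matrices for $f$ and $f'$. Take a primitive $d$-th root of unity
$\zeta$ and constant matrices $U,V$ with $U^d=V^d=\mathrm{Id}$ and
$VU=\zeta UV$. By the $q$-binomial theorem at $q=\zeta$, the $d$-th power of
$T\otimes1\otimes U+1\otimes T'\otimes V$ is $(f+f')\cdot\mathrm{Id}$.

Using a separate tensor factor for each $\nu$, we obtain commuting $N\times N$
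matrices $T_1,\ldots,T_n$ of linear forms with
$T_\nu^{d_\nu}=f_\nu\cdot\mathrm{Id}$. They make $M=R^{\oplus N}$ a graded
module over $S=K[t_1,\ldots,t_n]$. The sequence
$t_1^{d_1},\ldots,t_n^{d_n}$ is $M$-regular with quotient $A^{\oplus N}$. Hence
$M$ is finitely generated of depth $n$, and so it is free over $S$. Its Hilbert
series shows that $M\cong S^{\oplus N}$. Thus
\[
A^{\oplus N}\cong C^{\oplus N},\qquad C=S/(t_1^{d_1},\ldots,t_n^{d_n}),
\]
as graded $S$-modules. Now $\Gb^{\oplus N}$ is an $S$-submodule. Its initial
module has the same Hilbert function and is a direct sum of monomial ideals of
$C$. So it suffices to treat a monomial ideal of $C$.

We have $\mu(u)=\sum_\nu\mu_\nu$, where $\mu_\nu$ is the mean of
$e\in\{0,\ldots,d_\nu-1\}$ for the weights $u^e$. Fix all exponents of a
monomial except the $\nu$-th. The values $e$ of the $\nu$-th exponent for which
the monomial lies in the ideal form a final segment of
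$\{0,\ldots,d_\nu-1\}$, and the sum of $(e-\mu_\nu)u^e$ over a final segment is
non-negative. Summing over the other exponents with their weights, and then over
$\nu$, gives the assertion.
\end{proof}

The {\em entropy} of a probability distribution $\pi$ on a finite set is
$\Ent(\pi)=-\sum_\omega\pi(\omega)\log\pi(\omega)$. The next lemma plays the
role of Macaulay's bound on the growth of Hilbert functions. Its proof follows
the usual entropy method for discrete isoperimetric inequalities.

\begin{lemma}\label{entropy}
Let $\B$ be a non-empty finite set of pairs $(e,\gamma)$, where $e$ is an
integer and $\gamma\in{\mathbb Z}_{\geq0}^m$. Assume that $(e,\gamma)\in\B$ and
$0\leq\gamma'\leq\gamma$ imply $(e,\gamma')\in\B$. Let $\pi$ be the probability
distribution on $\B$ proportional to $u^{|\gamma|}$. Then
\[
\Ent(\pi)\geq\eta(u)\sum_{(e,\gamma)\in\B}\pi(e,\gamma)\,|\gamma|.
\]
\end{lemma}

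\begin{proof}
We reveal a random element of $\B$ in steps. First we reveal $e$. Then, for
$\nu=1,\ldots,m$ in turn, we ask whether $\gamma_\nu>0$, whether $\gamma_\nu>1$,
and so on, until the answer is no. The number of positive answers is $|\gamma|$.

When we ask whether $\gamma_\nu>t$, the set $\B'$ of remaining possibilities is
defined by fixing $e,\gamma_1,\ldots,\gamma_{\nu-1}$ and requiring
$\gamma_\nu\geq t$. Lowering $\gamma_\nu$ by one maps the elements of $\B'$ with
$\gamma_\nu>t$ injectively into $\B'$, and divides their weights by $u$. Hence
the conditional probability $\theta$ of a positive answer is at most $u$. The
entropy of the answer is therefore $b(\theta)\geq\eta(u)\theta$. By the chain
rule for entropy, $\Ent(\pi)$ is at least $\eta(u)$ times the expected number of
positive answers.
\end{proof}

The following criterion is the main step. It holds for arbitrary degrees.

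\begin{proposition}\label{key}
Suppose that $\times\ell^k:\tA_i\to\tA_{i+k}$ is not injective. Then, for all
$0<u<1$,
\[
2i+k-1\geq2\mu(u)-\frac{\log H(u)-\mu(u)\log u}{\eta(u)}.
\]
\end{proposition}

\begin{proof}
Choose $0\neq v\in\tA_i$ with $\ell^kv=0$. Put $w=2i+k-1$, $\mu=\mu(u)$ and
$\eta=\eta(u)$.

Step 1: We construct a bigraded module. Let $P$ be the free module over
$\tK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ with basis
$\epsilon_0,\ldots,\epsilon_{k-1}$, bigraded by
\[
\deg x_\nu=(1,0),\qquad\deg y_\nu=(0,1),\qquad
\deg\epsilon_e=(i+e,\ i+k-1-e).
\]
Put $\epsilon_k=0$, and define $\tK$-linear maps $\Theta:P\to\tA$ and
$\delta:P\to P$ by
\[
\Theta(x^\alpha y^\beta\epsilon_e)=x^\alpha\partial^\beta(\ell^ev),\qquad
\delta(F\epsilon_e)=F\epsilon_{e+1}
-\sum_\nu x_\nu\frac{\partial F}{\partial y_\nu}\,\epsilon_e .
\]
Let $\partial_\nu$ act on $P$ through the coefficients. By the Leibniz rule and
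the relation $\ell^kv=0$, every $\xi\in P$ satisfies
\begin{equation}\label{rules}
\begin{gathered}
\Theta(x_\nu\xi)=x_\nu\Theta(\xi),\qquad
\Theta(\delta\xi)=\ell\,\Theta(\xi),\\
\Theta(y_\nu\xi)=\partial_\nu\Theta(\xi)-\Theta(\partial_\nu\xi).
\end{gathered}
\end{equation}
Put $W_{p,q}=\sum_{q'\leq q}\Theta(P_{p,q'})\subset\tA_p$. By \eqref{rules},
\[
x_\nu W_{p,q}\subset W_{p+1,q},\qquad
\ell\,W_{p,q}\subset W_{p+1,q-1},\qquad
\partial_\nu W_{p,q}\subset W_{p,q+1}.
\]
Put $N_{p,q}=W_{p,q}/W_{p,q-1}$ and $N=\bigoplus N_{p,q}$. The map $\Theta$
induces a bigraded surjection $P\to N$. By these inclusions and \eqref{rules},
its kernel $Q$ is stable under the $x_\nu$, the $y_\nu$ and $\delta$. For
instance, if $\xi\in Q_{p,q}$, then $\partial_\nu\Theta(\xi)$ and
$\Theta(\partial_\nu\xi)$ both lie in $W_{p,q}$, and so
$y_\nu\xi\in Q_{p,q+1}$. We have $N\neq(0)$ because $v\neq0$, and
\begin{equation}\label{fit}
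\sum_q\dim N_{p,q}\leq h_p\quad\text{for all }p.
\end{equation}

Fix a monomial order on $P$, and let $\B$ be the set of monomials
$x^\alpha y^\beta\epsilon_e$ outside the initial module of $Q$. It gives a
bihomogeneous basis of $N$, and it is closed under lowering $(\alpha,\beta)$.
Let $\pi$ be the probability distribution on $\B$ in which a monomial of
bidegree $(p,q)$ has probability proportional to $u^{p+q}$. Let $\bar p$ and
$\bar q$ be the means of $p$ and $q$.

Step 2: We show that $\bar q\geq\bar p\geq\mu$. For each $q$, the space
$\bigoplus_pW_{p,q}$ is an ideal of $\tA$. Applying Lemma~\ref{mean} over $\tK$,
we get
\[
\sum_{p,q}(p-\mu)u^{p+q}\dim N_{p,q}
=(1-u)\sum_qu^q\sum_p(p-\mu)u^p\dim W_{p,q}\geq0.
\]
Thus $\bar p\geq\mu$.

Regard the span of $x_\nu,y_\nu$, for each $\nu$, and the span of
$\epsilon_0,\ldots,\epsilon_{k-1}$ as irreducible $\mathfrak{sl}_2$-modules,
with raising operators $y_\nu\mapsto-x_\nu$ and
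$\epsilon_e\mapsto\epsilon_{e+1}$. Then each component of $P$ of fixed total
degree is a finite dimensional $\mathfrak{sl}_2$-module. Its raising operator is
$\delta$, and $P_{p,q}$ is its weight space of weight $p-q$. Hence
$\delta^{q-p}:P_{p,q}\to P_{q,p}$ is bijective for $q\geq p$. Since $Q$ is
stable under $\delta$, the induced map $N_{p,q}\to N_{q,p}$ is surjective.
Therefore
\[
\sum_{p,q}(q-p)u^{p+q}\dim N_{p,q}
=\sum_{q>p}(q-p)u^{p+q}(\dim N_{p,q}-\dim N_{q,p})\geq0,
\]
that is, $\bar q\geq\bar p$.

Step 3: We estimate the entropy of $\pi$ from both sides. A monomial of bidegree
$(p,q)$ has $|\alpha|+|\beta|=p+q-w$. By Lemma~\ref{entropy} and Step 2,
\[
\Ent(\pi)\geq\eta\cdot(\bar p+\bar q-w)\geq\eta\cdot(2\bar p-w).
\]
Write $p(\omega)$ for the first degree of $\omega\in\B$. The concavity of the
logarithm and \eqref{fit} give
\[
\Ent(\pi)+\bar p\log u
=\sum_{\omega\in\B}\pi(\omega)\log\frac{u^{p(\omega)}}{\pi(\omega)}
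\leq\log\sum_{\omega\in\B}u^{p(\omega)}\leq\log H(u).
\]
Hence $\eta w\geq(2\eta+\log u)\bar p-\log H(u)$. Since $2\eta+\log u>0$ and
$\bar p\geq\mu$, we may replace $\bar p$ by $\mu$. Dividing by $\eta$ gives the
assertion.
\end{proof}

It remains to choose $u$. Put $g(u)=u/(1-u)$, and note that
$g(u)\eta(u)=-\log(1-u)-g(u)\log u$. If all $d_\nu$ are equal to $d$, then
$H(u)=((1-u^d)/(1-u))^n$, and so
\begin{align*}
\mu(u)&=n\,\bigl(g(u)-d\,g(u^d)\bigr),\\
\log H(u)-\mu(u)\log u&=n\,\bigl(g(u)\eta(u)-g(u^d)\eta(u^d)\bigr).
\end{align*}
Thus the lower bound in Proposition~\ref{key} equals $n\psi_d(u)$, where
\[
\psi_d(u)=g(u)-g(u^d)\left(2d-\frac{\eta(u^d)}{\eta(u)}\right).
\]

\begin{lemma}\label{numbers}
For $d\geq2$ and $u=(d+1)/(d+5)$, we have $\psi_d(u)>(d-1)/5$.
\end{lemma}

\begin{proof}
Put $\theta=\eta(u^d)/\eta(u)$. Since $g(u)=(d+1)/4$, we must show that
\begin{equation}\label{goal}
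g(u^d)(2d-\theta)<\frac{d+9}{20}.
\end{equation}
If $d=2$, then $u=3/7$, $g(u^2)=9/40$, $\eta(u^2)>2.59$ and $\eta(u)<1.6$. So
$\theta>1.6$, and the left side of \eqref{goal} is less than $0.54$.

Let $d\geq3$. We claim that
\begin{equation}\label{power}
u^{-d}>41-\frac{400}{d+9}.
\end{equation}
For $d=3,4,5$, the left side is at least $8$, $10.4$, $12.8$, and the right side
is less than $7.7$, $10.3$, $12.5$, respectively. For $d\geq6$, write
$4d/(d+3)=8/3+t$ with $0\leq t<4/3$. The inequality
$\log\frac{1+y}{1-y}\geq2y$ at $y=2/(d+3)$ gives $u^{-d}\geq\exp(8/3+t)$. On the
other hand,
\[
41-\frac{400}{d+9}=\frac{43}3+12t+\frac{36t^2}{10-3t}
\leq\frac{43}3\left(1+t+\frac{t^2}2\right),
\]
and $43/3<\exp(8/3)$. This proves \eqref{power}.

By \eqref{power} we have $g(u^d)<(d+9)/(40(d-1))$. We also have $u\geq1/2$ and
$u^d\leq1/8$; the latter is an equality for $d=3$ and follows from \eqref{power}
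for $d\geq4$. Hence $\theta\geq\eta(1/8)/\eta(1/2)>3/1.4>2$, and \eqref{goal}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(1) If the map is not injective, then Proposition~\ref{key} and
Lemma~\ref{numbers} give $2i+k-1>n(d_1-1)/5=c/5$.

(2) Fix $m$, and put $d=d_m$ and $\rho=m(d-1)/5+1$. We consider all Artinian
complete intersections defined by products of linear forms such that
\begin{equation}\label{degrees}
\deg f_\nu\geq d\ \text{ for }\nu\leq m,\qquad
\deg f_\nu\geq1\ \text{ for }\nu>m.
\end{equation}
By duality, the assertion for such an algebra $A$ of socle degree $c$ says that
$\times z^k:A_p\to A_{p+k}$ is surjective for all integers $p$ and $k\geq1$ with
$2p+k\geq2c-\rho$. We prove this by induction on $c$, removing one linear factor
at a time as in \cite{A}.

If all inequalities in \eqref{degrees} are equalities, then $A$ is a complete
intersection of $m$ forms of degree $d$ in $m$ variables, and (1) applies.
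Otherwise, choose $\nu$ for which the inequality is strict, and write
$f_\nu=l_1l_2f$ with linear forms $l_1,l_2$. Replacing $f_\nu$ by $l_2f$ and by
$l_1f$, we get algebras $A'$ and $A''$ of socle degree $c-1$ which still satisfy
\eqref{degrees}. The ideal $l_1A$ is a quotient of $A'(-1)$, and $A/l_1A$ is a
quotient of $A''$. If $2p+k\geq2c-\rho$, then the induction hypothesis shows
that $\times z^k$ is surjective from degree $p$ to degree $p+k$ on both $A'(-1)$
and $A''$. Hence the same holds on $l_1A$ and on $A/l_1A$, and therefore on $A$.
\end{proof}

\section{Third theorem}

\begin{theorem}\label{th3}
Let $z$ be a general linear form.
\begin{itemize}
\item[(1)]
Suppose that each $f_\nu$ is a product of linear forms, and let $0\leq i\leq c$.
Then $\times z^k:A_i\to A_{i+k}$ is injective whenever
\[
i+k<c+1-(D-1)\log_Dh_i.
\]
\item[(2)]
Suppose that $f_1,\ldots,f_n$ is any regular sequence of quadrics and that
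$n\geq6$. Then $\times z:A_2\to A_3$ is injective. If $n=6$, then $A$ has the
WLP.
\end{itemize}
\end{theorem}

For (1) we use the following case of the Eisenbud--Green--Harris conjecture.

\begin{theorem}[\cite{A} Corollary 4.3]\label{egh}
Suppose that each $f_\nu$ is a product of linear forms. Then every graded ideal
containing $I$ has the same Hilbert function as a monomial ideal containing
$x_1^{d_1},\ldots,x_n^{d_n}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th3}]
(1) Suppose that the map is not injective. By Lemma~\ref{small ideal}, $\tA$ has
a quotient $B$ of socle degree $m\geq c+1-i-k$ with $\dim B\leq h_i$. Apply
Theorem~\ref{egh} over $\tK$ to the defining ideal of $B$. Outside the resulting
monomial ideal there is a monomial $x^\alpha$ of degree $m$, and all its
exponents are at most $D-1$. Its divisors also lie outside the ideal. By
convexity, $e+1\geq D^{e/(D-1)}$ for $0\leq e\leq D-1$. Hence
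\[
h_i\geq\dim B\geq\prod_\nu(\alpha_\nu+1)\geq D^{m/(D-1)}
\geq D^{(c+1-i-k)/(D-1)},
\]
contrary to the assumption.

(2) Suppose that $\times z:A_2\to A_3$ is not injective. By
Lemma~\ref{small ideal}, $\tA$ has a Gorenstein quotient $B$ of socle degree
$m=n-2\geq4$ with $\dim B\leq\binom n2$. Apply Proposition~\ref{rank} and
Lemma~\ref{hessian} over $\tK$. The $(m-2)$-th power of a general linear form of
$B$ gives a map $B_1\to B_{m-1}$ of rank at least $m$. This map factors through
each $B_t$ with $1\leq t\leq m-1$, so all these spaces have dimension at least
$m$.

If $\dim B_1=m$, then $B$ is a quotient of a complete intersection of $m$
quadrics in $m$ variables, as in the proof of Lemma~\ref{lower}. Both algebras
have socle degree $m$, so they are equal, and $\dim B=2^{n-2}>\binom n2$.
If $\dim B_1>m$, then also $\dim B_{m-1}>m$, and
\[
\dim B\geq m(m-1)+4=\binom n2+\frac{(n-4)(n-5)}2>\binom n2.
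\]
In both cases we have a contradiction.

Let $n=6$. As the socle of $A$ lies in degree $6$, every non-zero element of
$A_0$ or $A_1$ has a non-zero multiple in $A_2$. Hence $\times z$ is injective
on $A_0$ and $A_1$ as well, and $A$ has the WLP.
\end{proof}

\begin{remark}
For quadrics, the condition in (1) reads $\binom ni<2^{n+1-i-k}$. When $k=1$ it
holds for all $i\leq0.22\,n$. The factorization of the $f_\nu$ enters the proof
of (1) only through Theorem~\ref{egh}. The recent preprint \cite{O} proves the
conclusion of that theorem for every regular sequence in characteristic zero.
Granting this, (1) holds for all Artinian complete intersections. None of our
theorems depends on \cite{O}.
\end{remark}

\begin{remark}
Beauville asked whether the hyperplane sections of a smooth complex hypersurface
have maximal variation in moduli. For a hypersurface of degree $e\geq3$ in
${\mathbb P}^N$ with $N\geq4$, he showed that this holds if and only if
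$\times z:A_{e-1}\to A_e$ is injective, where $A$ is the Jacobian ring and $z$
is general (see \cite{BMMN} Section 1). The question was answered for $e\geq4$
in \cite{BMMN}, and the case of cubic threefolds follows from \cite{AR}. By
Theorem~\ref{th3} (2), the answer is also positive for every smooth cubic in
${\mathbb P}^N$ with $N\geq5$.
\end{remark}

\end{document}
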